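\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSO}{PSO}

\title{A short proof of the classification of movable Schottky pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

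\begin{abstract}
Miebach and Oeljeklaus determined which Schottky pairs attached to compact
hypersurface orbits of real forms produce Schottky groups of every rank. We give
a short proof of their theorem that uses no classification of real forms or of
their orbits. It applies to all Schottky pairs in homogeneous rational manifolds.
The main step compares two roots: the highest root and the sum of the simple
roots along a path in the Dynkin diagram.
\end{abstract}

\maketitle

\section{Introduction}

Each generator of a classical Schottky group pushes the Riemann sphere away from
one point and towards another. Nori~\cite{No} obtained Schottky groups in higher
dimensions by replacing the two points with two disjoint linear $\PP_n$'s in
$\PP_{2n+1}$. The resulting compact quotient manifolds were investigated by
L\'arusson~\cite{La} and by Seade and Verjovsky~\cite{SV}. In~\cite{MO} Miebach
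and Oeljeklaus carried the construction over to other homogeneous rational
manifolds.

We recall their terminology. Two disjoint connected compact complex submanifolds
$C_0,C_1$ of a connected compact complex manifold $X$ form a \emph{Schottky pair}
if $C_0\cup C_1$ is the fixed point set of a holomorphic $\C^*$-action
$t\mapsto g_t$ which is free and proper on the complement. Suppose that
$f_1=\mathrm{id},f_2,\dots,f_r\in\Aut(X)$ are such that the $2r$ submanifolds
$f_j(C_k)$ are pairwise disjoint. For large $|t_j|$, the group generated by the
$f_jg_{t_j}f_j^{-1}$ is called a \emph{Schottky group} of rank $r$. The pair is
\emph{movable} if such $f_j$ exist for all $r$, that is, if it gives rise to
Schottky groups of every rank.

Let $X=G/Q$ with $G$ connected complex semisimple and $Q$ parabolic. A connected
real form $G_0$ of $G$ has a unique compact orbit in $X$, its \emph{minimal}
orbit. Let $K$ be the complexification of a maximal compact subgroup $K_0$ of
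$G_0$. A Schottky pair is \emph{associated with} $G_0$ if the minimal orbit is a
real hypersurface and $C_0,C_1$ are the compact $K$-orbits. We write $Q_d$ for the
smooth quadric of dimension $d$, and $Z_n=\IGr_n(\C^{2n+1})$ for the manifold of
maximal isotropic subspaces of a non-degenerate quadratic form on $\C^{2n+1}$.

\begin{thm*}[{\cite[Theorem~4.2]{MO}}]
Let $G_0$ be a non-compact real form of $G$ with a compact hypersurface orbit in
$X=G/Q$. Up to a factor of $X$ on which $\C^*$ acts trivially, the movable
Schottky pairs that occur are exactly the following: two linear $\PP_n$'s in
$\PP_{2n+1}$, two linear $\PP_{2n+1}$'s in $Q_{4n+2}$, and two equivariantly
embedded $Z_{n-1}$'s in $Z_n$. The automorphism group of each of these manifolds
is transitive on its movable Schottky pairs.
\end{thm*}

The trivial factor is not mentioned in~\cite{MO}, where the underlying
classification is carried out for simple $G_0$. We shall check that it is absent
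in that case. In general it has to be allowed, as the action of
$\SL(2,\R)\times\SU(3)$ on $\PP_1\times\PP_2$ shows.

The proof in~\cite{MO} first lists all triplets $(G,G_0,Q)$ with a compact
hypersurface orbit. This is done one real form at a time, using Satake diagrams
and the tables of spherical flag manifolds in~\cite{HNOO}. Six families remain
and are then examined separately.

We work with the $\C^*$-action instead of the real form. If $h$ is its generator
and $X$ is the highest weight orbit for a weight $\lambda$, then the Weyl group
orbit of $\lambda$ takes only two values on $h$. Applying one or two reflections
to $\lambda$ gives Lemma~\ref{Lem:Key}, and this lemma, used for two roots,
determines $X$ and $h$. The outcome is Theorem~\ref{Thm:Main}. It contains the
theorem above and holds for every Schottky pair, however it was obtained. No
result of~\cite{MO} is used.

The four families of $\C^*$-actions that we meet are known. Besides~\cite{MO},
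they appear in Pasquier's classification of smooth projective horospherical
varieties of Picard number one~\cite{Pa}, and they are actions of bandwidth one
as studied in~\cite{ORSW1}. Closest to our Section~3 is the work of
Franceschini~\cite{Fr}, who also reads fixed components off the Weyl group orbit
of $\lambda$. He computes the minimal bandwidth of each $G/Q$ of Picard number one
from the longest element of the Weyl group and the expansions of all fundamental
weights in simple roots. Here we assume neither Picard number one nor bandwidth
one, and the only tabulated data we need concern the highest root.
Lemma~\ref{Lem:Free} is a form of the known relation between equalized actions
and short gradings, see~\cite[\S3.4]{ORSW2} and~\cite{FS}. Products of reflections
in orthogonal roots are a classical tool for parabolic double cosets,
see~\cite{RRS}. The three real forms in Lemma~\ref{Lem:Real} and the elementary
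obstructions to movability in Section~4 are those of~\cite{MO}.

The paper is organized as follows. Section~2 describes the standard Schottky
pairs by linear algebra. In Section~3 we show that there are no others, and in
Section~4 we deduce the theorem.

\section{Standard Schottky pairs}

\subsection{Homogeneous rational manifolds}\label{Subs:Facts}

We use two groups of textbook facts.

First, the automorphism group of a homogeneous rational manifold $X$ is linear
algebraic, so it has finitely many components. Its identity component $\Aut(X)^0$
is semisimple with trivial center, and its isotropy groups are parabolic,
see~\cite[Chapter~3]{Ak}. The decomposition of $\Aut(X)^0$ into simple factors
gives $X=X_1\times\dots\times X_s$ with $\Aut(X)^0=\prod_k\Aut(X_k)^0$. We call
$X$ \emph{irreducible} if $s=1$.

Second, let $V$ have dimension $2m$ and carry a non-degenerate symmetric bilinear
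form $b$. Its maximal isotropic subspaces form two $\SO(V)$-orbits, called
families, which are exchanged by any reflection. Two such subspaces $E,E'$ lie in
the same family if and only if
\begin{equation}\label{Eqn:Parity}
\dim(E\cap E')\equiv m\pmod 2.
\end{equation}
An isotropic subspace of dimension less than $m$ lies in members of both families.
If $V'\subset V$ is a non-degenerate hyperplane, then $E\mapsto E\cap V'$
identifies either family with $\IGr_{m-1}(V')=Z_{m-1}$. Each family embeds
equivariantly into the projective space of a half-spin representation, whose
weights have the form $(\pm\frac12,\dots,\pm\frac12)$. See~\cite[p.~735]{GH}
and~\cite[\S\S20.1, 23.3]{FH}.

\subsection{Four families of Schottky pairs}

We call the following pairs, taken in either order, \emph{standard}.
\begin{itemize}
\item[(P)] $X=\PP(V)$, where $V=A\oplus B$ with $A,B\neq0$, and $C_0=\PP(A)$,
$C_1=\PP(B)$.
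\item[(G)] $X=\Gr_k(V)$, where $2\leq k\leq\dim V-2$ and $V=A\oplus B$ with
$\dim A=1$, and $C_0=\{E\supset A\}$, $C_1=\{E\subset B\}$.
\item[(Q)] $X=Q_{2m-2}\subset\PP(V)$ is the quadric of $b$, where $m\geq2$ and
$V=A\oplus B$ with $A,B$ isotropic, and $C_0=\PP(A)$, $C_1=\PP(B)$.
\item[(Z)] $X=Z_{m-1}$ is a family of maximal isotropic subspaces of $(V,b)$,
where $m\geq3$, and $C_k=Z(\ell_k):=\{E\in X;\ E\supset\ell_k\}$ for two
non-orthogonal isotropic lines $\ell_0,\ell_1$.
\end{itemize}

In type (Z) put $U:=(\ell_0\oplus\ell_1)^\perp$. Every $E\in Z(\ell_k)$ lies in
$\ell_k^\perp=\ell_k\oplus U$, so $E=\ell_k\oplus(E\cap U)$. Hence $Z(\ell_k)$ is
an $\SO(U)$-equivariantly embedded $Z_{m-2}$. Two submanifolds $Z(\ell)$,
$Z(\ell')$ are disjoint exactly when $\ell,\ell'$ are not orthogonal, since
orthogonal isotropic lines span an isotropic subspace of dimension less than $m$.

\begin{lem}\label{Lem:Standard}
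Standard pairs are Schottky pairs. Up to isomorphism, the triple $(X,C_0,C_1)$
depends only on $(\dim A,\dim B)$ in type {\rm(P)}, and only on $m$ in each of
the types {\rm(Q)} and {\rm(Z)}.
\end{lem}

\begin{proof}
On $\PP(A\oplus B)$ put $g_t[z:w]=[z:tw]$. Off its fixed point set
$\PP(A)\cup\PP(B)$ this action is free, and it is proper because $g_t$ multiplies
$\norm{w}/\norm{z}$ by $|t|$. Both properties pass to closed invariant
submanifolds. This settles (P) and (Q), and also (G) through the Pl\"ucker
embedding into $\PP\bigl((A\otimes\Lambda^{k-1}B)\oplus\Lambda^kB\bigr)$.

In type (Z) let $g_t$ act by $t,t^{-1},1$ on $\ell_0,\ell_1,U$. The generator of
this action has only the eigenvalues $\pm\frac12$ in the half-spin representation,
so we again have the restriction of an action of type (P). A subspace $E$ is fixed
if and only if it is the sum of its intersections with $\ell_0$, $\ell_1$ and $U$.
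Since $\dim(E\cap U)<m$, this means that $E\in C_0\cup C_1$.

The uniqueness is clear in type (P). In type (Q) choose dual bases of $A$ and $B$.
In type (Z) choose dual generators of $\ell_0$ and $\ell_1$ and an orthonormal
basis of $U$. Matching two such bases gives an isometry. After changing the sign
of one basis vector of $U$ if necessary, it also matches the chosen families.
\end{proof}

We call a standard pair \emph{balanced} if it has type (P) with $\dim A=\dim B$,
type (Q) with $m$ even, or type (Z).

\begin{lem}\label{Lem:Move}
Balanced pairs are movable.
\end{lem}

\begin{proof}
Since $\SL(2,\C)$ is doubly transitive on $\PP_1$, it suffices to include $C_0$
and $C_1$ in an $\SL(2,\C)$-equivariant family of pairwise disjoint submanifolds
indexed by $\PP_1$.

In types (P) and (Q), Lemma~\ref{Lem:Standard} allows us to take
$V=\C^2\otimes F$, $A=e_1\otimes F$ and $B=e_2\otimes F$, where in type (Q) the
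form $b$ is the tensor product of symplectic forms on $\C^2$ and $F$. Then the
submanifolds $\PP(p\otimes F)$, $p\in\PP_1$, form such a family.

In type (Z) choose a non-degenerate three-dimensional subspace containing $\ell_0$
and $\ell_1$. Its isotropic lines $\ell$ are pairwise non-orthogonal and form a
conic, on which $\SO(3,\C)\simeq\PSL(2,\C)$ acts as on $\PP_1$. The $Z(\ell)$ form
the required family.
\end{proof}

\subsection{Real forms attached to balanced pairs}

\begin{lem}\label{Lem:Real}
Every balanced pair is associated with a non-compact real form.
\end{lem}

\begin{proof}
In types (P) and (Q) write $V=\C^m\oplus\C^m$, the quadric being $\{z^tw=0\}$. The
compact set $M=\{[z:w]\in X;\ \norm{z}=\norm{w}\}$ is a level set of the
submersion $\norm{w}/\norm{z}$, hence a hypersurface. It is invariant under
$G_0=\SU(m,m)$ in type (P), and under $G_0=\SO(V)\cap\SU(m,m)=\SO^*(2m)$ in
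type (Q). In the first case $K_0={\rm S}({\rm U}(m)\times{\rm U}(m))$ is
transitive on $M$. In the second case $K_0={\rm U}(m)$ acts by
$(z,w)\mapsto(uz,\bar uw)$. It is transitive on $M$ because the points of $M$ are
represented by Hermitian orthonormal pairs $(z,\bar w)$.

In type (Z) put $n=m-1$. Choose $e\in\ell_0\oplus\ell_1$ with $b(e,e)=-1$ and a
positive definite real form $U_\R$ of $U$. We view $X$ as $\IGr_n(\C e\oplus U)$.
Let $G_0=\SO(1,2n)^0$ be the connected isometry group of $\R e\oplus U_\R$, so
that $K_0=\SO(2n)$ and $K=\SO(U)$. Let $M$ be the $G_0$-invariant set of those
$E\in X$ that contain a real isotropic line. This line is unique, as a Lorentzian
space has no isotropic plane. The group $K_0$ is transitive on the sphere
$S^{2n-1}$ of real isotropic lines, and the stabilizer $\SO(2n-1)$ of one of them
is transitive on the manifold $Z_{n-1}$ of all $E$ containing it. So $M$ is a
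compact orbit of dimension $2n-1+n(n-1)=\dim_\R X-1$.

In all cases $K$ is transitive on $C_0$ and on $C_1$, commutes with the
$\C^*$-action, and contains a maximal torus of $G$. The fixed points of this torus
are finite in number, so they are fixed by $\C^*$ and lie in $C_0\cup C_1$. Every
compact $K$-orbit contains one of them by Borel's fixed point theorem, and
therefore equals $C_0$ or $C_1$.
\end{proof}

\section{Root-theoretic classification of Schottky pairs}

This section is devoted to the following statement.

\begin{prop}\label{Prop:Class}
Let $(C_0,C_1)$ be a Schottky pair in a homogeneous rational manifold $X$. Then
$X=X'\times Y$ and $C_k=C_k'\times Y$, where $X'$ is one of the irreducible factors
of $X$ and $(X',C_0',C_1')$ is isomorphic to a standard triple. The latter can be
chosen so that its type and $\dim V$ depend only on $X'$, and so that $\Aut(X')^0$
is $\PSL(V)$ in types {\rm(P), (G)} and $\PSO(V)$ in types {\rm(Q), (Z)}.
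\end{prop}

\subsection{Two conditions on roots}

Put $H:=\Aut(X)^0$. Choose a maximal torus of $H$ containing all $g_t$, and write
$g_{e^z}=\exp(zh)$ with $h\neq0$ in its Lie algebra. Choose simple roots
$\alpha_1,\dots,\alpha_n$ such that $\alpha_k(h)\geq0$ for all $k$. These numbers
are integers. Let $\omega_1,\dots,\omega_n$ be the fundamental weights. For a
suitable set $J$ of nodes of the Dynkin diagram, $X$ is the orbit of the highest
weight line $[v]$ in $\PP(V_\lambda)$, where $\lambda=\sum_{j\in J}\omega_j$. Since
$H$ acts faithfully, $J$ meets every component of the diagram. We define
\[
N:=\{\alpha\text{ a root};\ \alpha(h)>0,\ \langle\lambda,\alpha^\vee\rangle>0\}
\quad\text{and}\quad
d_\alpha:=\langle\lambda,\alpha^\vee\rangle\,\alpha(h).
\]

\begin{lem}\label{Lem:Key}
If $\alpha,\beta\in N$, then $d_\alpha=d_\beta$, and $\alpha$ is not orthogonal to
$\beta$.
\end{lem}

\begin{proof}
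The fixed points of $\C^*$ in $X$ are the eigenlines of $h$ that belong to $X$.
The eigenvalue is constant on each of the connected sets $C_0$ and $C_1$. For every
$w$ in the Weyl group, the line of weight $w\lambda$ belongs to $X$. Hence
$(w\lambda)(h)$ takes at most two values. Among them are $\lambda(h)$ and the
smaller numbers
\[
(s_\alpha\lambda)(h)=\lambda(h)-d_\alpha\quad\text{and}\quad
(s_\beta\lambda)(h)=\lambda(h)-d_\beta,
\]
so $d_\alpha=d_\beta$. If $\alpha$ and $\beta$ were orthogonal, then
$(s_\alpha s_\beta\lambda)(h)=\lambda(h)-d_\alpha-d_\beta$ would be a third value.
\end{proof}

If $h$ has a non-zero component in a simple factor of $H$, then the highest root of
that factor lies in $N$. Roots of different factors are orthogonal, so there is
exactly one such factor. Thus $X=X'\times Y$ with $X'$ irreducible and $\C^*$
acting trivially on $Y$, and $C_k=C_k'\times Y$ for a Schottky pair $(C_0',C_1')$
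in $X'$. From now on we may assume that $H$ is simple. Let
$\theta=\sum_kc_k\alpha_k\in N$ be its highest root.

\begin{lem}\label{Lem:Free}
We have $\theta(h)=1$. Consequently there is a node $i$ with $c_i=1$ such that
$\alpha_i(h)=1$ and $\alpha_k(h)=0$ for $k\neq i$.
\end{lem}

\begin{proof}
Let $\xi$ be a root vector for $-\theta$. Since $\theta\in N$, we have
$\xi v\neq0$, and $\exp(\xi)v=v+\xi v+\cdots$ is not an eigenvector of $h$. So
$x=[\exp(\xi)v]$ lies in $X\setminus(C_0\cup C_1)$. Now
$g_t(x)=[\exp(t^{-\theta(h)}\xi)v]$ equals $x$ whenever $t^{\theta(h)}=1$. Freeness
of the action gives $\theta(h)=1$. The second claim follows because all $c_k$ are
positive integers.
\end{proof}

We need the following information on $\theta$, with the numbering and coordinates
of~\cite[Planches]{Bo}.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
 & ${\sf A}_n$ & ${\sf B}_n$ & ${\sf C}_n$ & ${\sf D}_n$ & ${\sf E}_6$ &
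 ${\sf E}_7$ & ${\sf E}_8,{\sf F}_4,{\sf G}_2$\\
 & $n\geq1$ & $n\geq2$ & $n\geq3$ & $n\geq4$ & & & \\
\midrule
$k$ with $c_k=1$ & all & $1$ & $n$ & $1,n-1,n$ & $1,6$ & $7$ & none\\
$k$ with $\alpha_k\not\perp\theta$ & $1,n$ & $2$ & $1$ & $2$ & $2$ & $1$ &
(not needed)\\
\bottomrule
\end{tabular}
\end{center}
Lemma~\ref{Lem:Free} already rules out ${\sf E}_8$, ${\sf F}_4$ and ${\sf G}_2$.

\subsection{The series ${\sf B}_n$ and ${\sf C}_n$}

For ${\sf B}_n$ we have $i=1$. The root $e_1+e_n$ involves every simple root, so it
lies in $N$. The orthogonal root $e_1-e_n=\alpha_1+\dots+\alpha_{n-1}$ is therefore
not in $N$. This forces $J=\{n\}$ and $X=Z_n$.

For ${\sf C}_n$ we have $i=n$. The root
$2e_2=2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ is orthogonal to $\theta=2e_1$, so it
is not in $N$. This forces $J=\{1\}$ and $X=\PP_{2n-1}$.

The larger simple groups $\SO(2n+2,\C)$ and $\SL(2n,\C)$ act transitively on these
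two manifolds. Since $H=\Aut(X)^0$, neither case occurs.

\subsection{The simply laced diagrams}

Let $j$ be a node of $J$ at minimal distance from $i$, and let $\gamma$ be the sum
of the simple roots on the path from $i$ to $j$, endpoints included. Like every sum
over a connected subdiagram, $\gamma$ is a root. We have $\gamma(h)=1$ and
$\langle\lambda,\gamma^\vee\rangle=1$, so $\gamma\in N$. We apply
Lemma~\ref{Lem:Key} to $\theta$ and $\gamma$. Its first assertion gives
\[
\sum_{k\in J}c_k=d_\theta=d_\gamma=1,
\]
hence $J=\{j\}$ and $c_j=1$. Together with its second assertion this shows:
\begin{quote}
\emph{Both $i$ and $j$ appear in the first row of the table, and the path from $i$
to $j$ contains a node from the second row.}
\end{quote}
This is impossible for ${\sf E}_7$, where the path is the single node $7$, and for
${\sf E}_6$, where it lies in the chain $1,3,4,5,6$.

For ${\sf A}_n$ we have $X=\Gr_j(V)$ with $\dim V=n+1$, and $h$ has two eigenspaces
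in $V$, of dimensions $i$ and $n+1-i$. The path contains an end of the diagram, so
$i$ or $j$ lies in $\{1,n\}$. If $j$ does, then $X$ is $\PP(V)$ or $\PP(V^*)$ and
the pair has type (P). Otherwise one eigenspace is a line and the pair has
type (G).

For ${\sf D}_n$ let $V=\C^{2n}$. If $n=4$, we use the symmetry of the diagram to
arrange $j=1$. For every $n$, the path contains the node $2$, so one of $i,j$
equals $1$ and the other equals $n-1$ or $n$. If $j=1$, then $X$ is the quadric in
$\PP(V)$, and $h=\frac12(1,\dots,1,\pm1)$ splits $V$ into two isotropic
eigenspaces. This is type (Q). Otherwise $X$ is a family of maximal isotropic
subspaces and $h=(1,0,\dots,0)$. This is type (Z).

In each case the type and $\dim V$ were determined by the Dynkin diagram of $H$
with its marked node $j$, which depends only on $X$. This proves
Proposition~\ref{Prop:Class}.\qed

\section{Movable Schottky pairs}

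We can now prove the theorem of the introduction in a stronger form. Note that
$Z_1=\PP_1$ belongs to the first of the three families below.

\begin{thm}\label{Thm:Main}
Let $X$ be a homogeneous rational manifold.
\begin{enumerate}[(1)]
\item A Schottky pair in $X$ is movable if and only if it is isomorphic to
$(C_0'\times Y,C_1'\times Y)$ in $X'\times Y$, where $Y$ is homogeneous rational
and $(C_0',C_1')$ is balanced, that is, consists of
\begin{itemize}
\item two disjoint linear $\PP_n$'s in $X'=\PP_{2n+1}$, $n\geq0$, or
\item two disjoint linear $\PP_{2n+1}$'s in $X'=Q_{4n+2}$, $n\geq0$, or
\item two disjoint copies $Z(\ell_0),Z(\ell_1)$ of $Z_{n-1}$ in $X'=Z_n$, $n\geq2$.
\end{itemize}
\item If $X$ is $\PP_{2n+1}$, $Q_{4n+2}$ or $Z_n$, then $\Aut(X)$ is transitive on
the ordered movable Schottky pairs in $X$. Unless $X$ is a projective space, these
are all its Schottky pairs.
\item Each of the three pairs listed in {\rm(1)} is associated with a non-compact
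real form whose minimal orbit is a hypersurface.
\item If $X=G/Q$ and a simple real form $G_0$ of $G$ has a hypersurface orbit in
$X$, then $X$ is irreducible, and $Y$ can be taken to be a point in~{\rm(1)}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The listed pairs are movable by Lemma~\ref{Lem:Move}. Conversely, let
$(C_0,C_1)$ be movable, and write $C_k=C_k'\times Y$ as in
Proposition~\ref{Prop:Class}. If $r$ exceeds the number of components of $\Aut(X)$,
then two of the automorphisms $f_1,\dots,f_r$, say $f_p$ and $f_q$, lie in the same
component. The projection $g\in\Aut(X')^0$ of $f_p^{-1}f_q\in\Aut(X)^0$ satisfies
\[
g(C_0')\cap C_0'=\emptyset=g(C_1')\cap C_1'.
\]
In type (P) this gives $2\dim A\leq\dim V$ and $2\dim B\leq\dim V$, so
$\dim A=\dim B$. In type (G) it is impossible, because the lines $A$ and $gA$ lie
in a common $k$-dimensional subspace. In type (Q) the subspaces $A$ and $gA$ belong
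to the same family and $A\cap gA=0$, so $m$ is even by~\eqref{Eqn:Parity}. Hence
$(C_0',C_1')$ is balanced.

\smallskip
(3) This is Lemma~\ref{Lem:Real}.

\smallskip
(4) Suppose that $\lie{g}$ is not simple. Then $\lie{g}=\lie{s}\oplus\lie{s}$ and
$\lie{g}_0=\{(\xi,\bar\xi);\ \xi\in\lie{s}\}$ for a complex simple Lie algebra
$\lie{s}$ with a conjugation. The isotropy algebras of $G_0$ are complex
subalgebras $\lie{q}_1\cap\bar{\lie{q}}_2$ of $\lie{s}$. So all orbits have even
dimension, and none is a hypersurface. Thus $G$ is simple.

If $X$ were reducible, $G$ would act transitively on a product $G/P_1\times G/P_2$
with proper parabolic subgroups $P_1,P_2$, which we may take to contain the same
Borel subgroup. Transitivity gives $\lie{p}_1+\lie{p}_2=\lie{g}$. This is false,
since the lowest root occurs in neither summand. So $X$ is irreducible, and the
factor $Y$ found in the proof of~(1) is a point.

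\smallskip
(2) Let first $X\neq Q_2$. Then a simple group is transitive on $X$, so $X$ is
irreducible by the preceding paragraph. By Proposition~\ref{Prop:Class} all
Schottky pairs in $X$ are isomorphic to standard pairs of one type and with one
value of $\dim V$. Movable pairs exist, and the proof of~(1) shows that their
standard models are balanced. By Lemma~\ref{Lem:Standard} any two movable pairs
therefore give isomorphic triples $(X,C_0,C_1)$, which is the asserted
transitivity. If $X$ is not a projective space, the type is (Q) or (Z), and the
same lemma shows that all Schottky pairs in $X$ are isomorphic.

Finally, by Proposition~\ref{Prop:Class} a Schottky pair in $Q_2=\PP_1\times\PP_1$
consists of two fibers of one of the projections. All such pairs are movable, and
they are permuted transitively by $\Aut(Q_2)$, which contains the exchange of the
factors.
\end{proof}

\end{document}
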